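\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[pdftex]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\containment}{\ensuremath{\mathsf{NP \subseteq coNP/poly}}}

\title{Polynomial kernels for ILPs with large boundaries:\\ Total Unimodularity and Cut Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jansen and Kratsch showed that a subsystem of an integer linear program (ILP) with $r$ boundary variables of domain size $d$ can be replaced by one of size $d^{\Oh(r)}$, provided that its matrix is totally unimodular (TU) outside the boundary columns. In that setting the exponential dependence on $r$ is unavoidable, so only very small boundaries lead to polynomial kernels.

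We prove that the exponential dependence disappears when the boundary columns belong to the TU matrix as well. Every TU system can be replaced, in polynomial time, by an equivalent TU system of size polynomial in $r$ and $d$. This extends to optimization: size polynomial in $r$, $d$, and $k$ suffices to preserve the value of every boundary assignment that is within $k$ of the optimum. As a consequence, integer programming has a polynomial kernel when parameterized by the entrywise distance to a given TU matrix, the domain size of the affected variables, and the gap above the LP relaxation. These results carry cut-covering sparsification from graphs to all regular matroids with convex costs. They are sharp in three respects: unless \containment, neither $d$ nor $k$ can be replaced by its logarithm, and the kernel fails once a single parity constraint is added.
\end{abstract}

\section{Introduction}\label{section:intro}

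Solvers for integer linear programs (ILPs) begin by simplifying their input, and they often remove most of it. Kernelization asks when such a reduction can be guaranteed. For ILPs the answer must depend on structure, since even $0/1$-programs cannot be compressed to size polynomial in their number of variables unless \containment. Jansen and Kratsch~\cite{JK} proposed to look for large tractable \emph{subsystems} that meet the rest of the instance in a set of \emph{boundary variables}, and to replace them by small equivalent ones. The basic tractable systems are those with a totally unimodular (TU) matrix, meaning that all square submatrices have determinant $0$ or $\pm1$.

For a subsystem that is TU outside of its $r$ boundary columns, with domain size $d$, they obtain a replacement with $\Oh(r\cdot d^r)$ variables by listing all boundary assignments. They also show that exponentially many bits can be necessary, and that ILPs which are TU up to $p$ changed entries have no kernel of size polynomial in $p$, unless \containment. Optimization is left as future work. This suggests that total unimodularity helps with preprocessing only when the boundary is very small. We show that it helps for boundaries of any size. The lower bounds of~\cite{JK} depend on boundary columns that break total unimodularity, and on exponentially large entries.

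\paragraph{Replacing TU subsystems.} Let $Ax\leq b$ be a system whose whole matrix is TU, with $r$ boundary variables of domain size $d$. The other variables may be unbounded, and $b$ and the objective $c$ may be arbitrary integer vectors in binary encoding. Our main result (Theorem~\ref{theorem:replacement}) is a polynomial-time algorithm that, given $k$, computes a TU system of size $\poly(r,d,k)$ in which every boundary assignment within $k$ of the optimum has the same value as before, and all other assignments are still more than $k$ away. For $c=0$ this is an equivalent TU system of size $\poly(r,d)$. It has exactly the same feasible boundary assignments, of which there may be $d^r$. Allowing $\ell$ further boundary variables of unbounded domain costs a factor $2^{\Oh(\ell)}$ (Corollary~\ref{corollary:largedomain}).

\paragraph{Kernels for nearly TU programs.} The replacement yields a kernel for the following problem.

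\begin{quote}
\textsc{Nearly TU Integer Programming}\\
\textbf{Input:} An ILP $\min\{c^Tx \mid Ax\leq b,\ x\in\Z^n\}$ with integer data whose LP relaxation has a finite optimum $z_{LP}$, a threshold $\beta\in\Z$, and a TU matrix $U$ of the same dimensions as $A$. Variables whose columns in $A$ and $U$ differ have domain size $d$.\\
\textbf{Parameter:} $p+d+k$, where $p=\sum_{i,j}|A[i,j]-U[i,j]|$ and $k=\max(0,\lceil\beta-z_{LP}\rceil)$.\\
\textbf{Question:} Is there a solution of value at most $\beta$?
\end{quote}

We prove that this problem has a polynomial kernel (Theorem~\ref{theorem:kernel}). In particular, ILP feasibility has a kernel of size polynomial in $p+d$. Thus the lower bound of~\cite{JK} for few changed entries is caused by the size of these entries alone. One very special case is \textsc{Odd Cycle Transversal}, whose kernelizability was a well-known open problem until the work of Kratsch and Wahlstr\"om~\cite{KW14}. Indeed, given an approximate transversal $X$, the question becomes a stable set program on $G\,\square\,K_2$ with $p=\Oh(|X|^2)$, with $d=2$, and with gap at most the solution size.

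We also show where the method ends (Section~\ref{section:limitations}). The dependence on $d$ and $k$ cannot be made polylogarithmic. Moreover, the kernel fails for subsystems whose maximal minors lie in $\{0,\pm2\}$, although these are solvable in polynomial time~\cite{AWZ}.

\paragraph{Techniques.} Seymour's theorem~\cite{Seymour} breaks a TU system into a tree of flow problems, potential problems, and pieces of constant size. We shrink a single flow or potential problem by encoding its costs in a layered graph and applying the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW20}. The difficulty is that one piece may have arbitrarily many subtrees attached to it by $3$-sums, with no small representation in common. Each contributes a convex function of two variables that need not be separable. We prove that every such function is the cost function of a \emph{planar} network with three terminals (Lemma~\ref{lemma:planar}). By planar duality this network can be absorbed by flow pieces and potential pieces alike. Long paths in the tree are shortened by a pumping argument.

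\paragraph{Related work.} The closest earlier result is the cut-covering lemma~\cite{KW20}, which sparsifies the minimum cuts between terminal sets of a digraph. It was recently derandomized by Koana and Kumabe~\cite{KK}. We use it as a black box, so we give no new proof of the graph kernels that follow from it. Antipov and Kratsch~\cite{AK} use representative sets to shrink boundaried instances of specific graph problems. For large capacities, exact cut sparsifiers need exponential size~\cite{KR}. We know of no earlier polynomial bound for general TU systems, with or without an objective.

Seymour's decomposition has been used to \emph{solve} ILPs that are close to TU~\cite{AWZ,NSZ,AFJ}, and tree versions of it appear in~\cite{DK,AFJ}. Pumping along paths of a decomposition is standard in protrusion replacement~\cite{Meta}, and the layered graph is the usual encoding of convex costs by cuts~\cite{Ishikawa}. The two-variable functions that we meet are the hives of Knutson and Tao~\cite{KT}, and are M-convex in the sense of Murota~\cite{Murota}. Alekseev, Podkopaeva, and Szenes~\cite{APS} realize hives by systems of disjoint paths in planar networks. We need a realization by minimum-cost flows with only three terminals, and give a direct construction.

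\paragraph{Organization.} Section~\ref{section:preliminaries} fixes notation and states the results that we use. Section~\ref{section:decomposition} decomposes TU systems, and Section~\ref{section:networks} handles the network pieces. Section~\ref{section:reduction} contains the replacement theorem, the kernel, and the lower bounds. Open problems are in Section~\ref{section:discussion}.

\section{Preliminaries}\label{section:preliminaries}

\paragraph{Kernelization and boundaried ILPs.} A \emph{polynomial compression} maps, in polynomial time, an instance with parameter $\kappa$ to an equivalent instance of some fixed problem of size $\poly(\kappa)$. It is a \emph{polynomial kernel} if the target is the original problem and the new parameter is also $\poly(\kappa)$. A variable has \emph{domain size} $d$ if explicit bounds confine it to at most $d$ consecutive integers. Following~\cite{JK}, two ILPs with the same boundary variables are \emph{equivalent} if the same boundary assignments extend to integer solutions. We write $[n]=\{1,\ldots,n\}$ and $z^+=\max(z,0)$.

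\paragraph{Regular spaces.} A subspace $L\subseteq\R^E$ is \emph{regular} if it is the kernel of a TU matrix. A nonzero vector of $L$ is \emph{elementary} if its support is minimal. These supports are the circuits of a regular matroid $M(L)$, and a \emph{cycle} is a disjoint union of circuits. A vector $x$ \emph{conforms} to $y$ if each $x_e$ lies between $0$ and $y_e$. We use the following standard facts~\cite{Schrijver,Oxley}.
\begin{enumerate}[(R1)]
\item A rational subspace $L$ is regular if and only if every integer vector in $L$ is a sum of $\{0,\pm1\}$-vectors of $L$ that conform to it. The summands can be chosen elementary.
\item Regularity is preserved by orthogonal complements, coordinate projections, sign changes, and duplication of coordinates. Gaussian elimination finds a TU matrix with kernel $L$.
\item Intersect a regular space $L$ with a box whose bounds are integer or infinite, and project to $Y\subseteq E$. The result is defined by inequalities $a^Tw\leq\gamma_a$ with $a\in\{0,\pm1\}^Y$ and $\gamma_a\in\Z\cup\{\infty\}$, and its integer points have integer preimages. (Use Farkas' lemma and (R1) for $L^\perp$.)
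\item The cycles of $M(L)$ are the reductions modulo $2$ of the integer vectors of $L$. Each cycle is the support of a $\{0,\pm1\}$-vector of $L$. The matroid determines $L$ up to sign changes, and $L$ can be computed from a binary representation (Camion).
\end{enumerate}
The \emph{circulations} of a digraph form a regular space with graphic matroid. Its \emph{tensions} are the vectors $(\pi_v-\pi_u)_{(u,v)}$ for vertex potentials $\pi$. They form a regular space with cographic matroid.

\paragraph{Convex costs.} Each coordinate $e$ will carry a convex function $\varphi_e\colon\Z\to\Z\cup\{\infty\}$, given by its breakpoints and slopes. The \emph{cost} of $x$ is $\sum_e\varphi_e(x_e)$. Minimizing the cost over a regular space, with some coordinates fixed to integers, is a linear program with a TU matrix. So it takes polynomial time and has integer primal and dual optima.

The costs are \emph{normalized} if $\varphi_e\geq0$ and $\varphi_e(0)=0$ for all $e$. Let $x^*$ be an integer vector of minimum cost in $L$. By duality there is an integer $y\in L^\perp$ such that each $y_e$ is a subgradient of $\varphi_e$ at $x^*_e$. The functions
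\[
\varphi'_e(t)=\varphi_e(x^*_e+t)-\varphi_e(x^*_e)-y_et
\]
are normalized. The new cost of $x\in L$ is the old cost of $x^*+x$ minus that of $x^*$. We call this \emph{normalizing at $x^*$}. It leaves identically zero functions unchanged.

\emph{Clipping} a normalized $\varphi$ at $K$ replaces it by $t\mapsto\min_s(\varphi(s)+K|t-s|)$. The result is finite, convex, and normalized, and has slopes in $[-K,K]$. Clipping does not change $\min(\varphi,K)$.

\paragraph{Cut covering and Seymour's theorem.} Vertex cuts may intersect the sets that they separate.

\begin{theorem}[\cite{KW20,KK}]\label{theorem:cutcover}
Given a digraph and a vertex set $S$, one can compute in polynomial time a set $Z$ of $\poly(|S|)$ vertices that contains a minimum $(S_1,S_2)$-vertex cut for all $S_1,S_2\subseteq S$.
\end{theorem}

The algorithm of~\cite{KW20} is randomized, with exponentially small error, and that of~\cite{KK} is deterministic. All our other steps are deterministic.

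A \emph{split of order} $j\in\{0,1,2\}$ in a matroid is a partition $(X,Y)$ of its ground set $E$ with $\rk X+\rk Y-\rk E=j$ and $|X|,|Y|\geq2^j$. Part (b) below is the usual statement on $1$-, $2$-, and $3$-sums, applied to the dual matroid.

\begin{theorem}[\cite{Seymour}; see also~\cite{Oxley,Truemper}]\label{theorem:seymour}
Let $M$ be a regular matroid.
\begin{enumerate}[(a)]
\item If $M$ has no split, then it is graphic, cographic, or the ten-element matroid $R_{10}$.
\item Let $(X,Y)$ be a split whose order $j$ is smallest possible. There are regular matroids $M_1$ on $X\cup Z$ and $M_2$ on $Y\cup Z$, with $|Z|=2^j-1$, such that the cycles of $M$ are the sets $C_1\triangle C_2$ for cycles $C_i$ of $M_i$ with $C_1\cap Z=C_2\cap Z$. In both matroids $Z$ contains no circuit, $Z$ is not a cocircuit if $j=1$, and $Z$ is a cocircuit if $j=2$.
\end{enumerate}
Splits, the matroids $M_i$, and the graphs in (a) can be found in polynomial time.
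\end{theorem}

\section{Decomposing TU systems}\label{section:decomposition}

\subsection{Assemblies}

Let $\Lambda_0=\{0\}$, $\Lambda_1=\Z$, and $\Lambda_3=\{w\in\Z^3\mid w_1+w_2+w_3=0\}$. The \emph{roots} of $\Lambda_s$ are its nonzero $\{0,\pm1\}$-vectors.

\begin{definition}
An \emph{assembly} is a tree in which every node has a regular space, with its own coordinates and costs. Every edge carries a \emph{link} of size $s\in\{0,1,3\}$. The link specifies, at each of its two ends, a list of $s$ signed coordinates $\pm x_e$ that maps the integer vectors of that node into $\Lambda_s$. The assembly is \emph{full} if all these maps are onto. A \emph{solution} chooses an integer vector at every node such that the two lists of each link take the same value.
\end{definition}

A coordinate may occur in several links.

\begin{lemma}\label{lemma:regular}
The solutions of an assembly are the integer vectors of a regular space.
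\end{lemma}

\begin{proof}
We verify (R1) by induction on the number of nodes. Take a solution $x$ and delete one edge of the tree, with link value $w$. On each side, write $x$ as a sum of conforming $\{0,\pm1\}$-solutions. The nonzero link values of the summands are roots that conform to $w$ and sum to $w$. At most two distinct roots conform to $w$, and they are linearly independent. So both sides use the same multiset of roots. Pair up the summands accordingly, and extend those with link value zero by zero.
\end{proof}

Given a set $B$ of \emph{boundary} coordinates, the \emph{value function} $f(\sigma)$ is the minimum cost of a solution with $x_B=\sigma$.

\begin{lemma}\label{lemma:proximity}
If the costs are normalized and $f(\sigma)<\infty$, then some optimal solution for $\sigma$ is a sum of at most $\|\sigma\|_1$ elementary $\{0,\pm1\}$-vectors. In particular, its entries are at most $\|\sigma\|_1$ in absolute value.
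\end{lemma}

\begin{proof}
Decompose an optimal solution by (R1) and discard the summands that vanish on $B$. This moves every coordinate towards zero, so the cost does not increase. At most $\|\sigma\|_1$ summands remain.
\end{proof}

Fix positive integers $D$ and $K$. Two normalized assemblies with the same boundary are \emph{interchangeable} if $\min(f(\sigma),K)=\min(f'(\sigma),K)$ whenever $\|\sigma\|_1\leq D$. A \emph{part} of an assembly is a subtree. Its \emph{interface} consists of its boundary coordinates and the values of the links that leave it. A part has a value function of its own, defined on the interface.

\begin{observation}\label{observation:replace}
Replace a part by another normalized one whose value function, capped at $K$, is the same on all interface vectors with entries in $[-D,D]$. The resulting assembly is interchangeable with the original.
\end{observation}

Indeed, by Lemma~\ref{lemma:proximity} both assemblies have optimal solutions with entries in $[-D,D]$. If such a solution costs less than $K$, it can be transferred to the other assembly without increasing its cost.

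\subsection{Computing a decomposition}

\begin{lemma}\label{lemma:decomposition}
Given a regular space $L\subseteq\R^E$, one can compute in polynomial time a full assembly whose coordinates include $E$ and whose solutions project onto $L\cap\Z^E$. Each node has one of these types:
\begin{description}
\item[small:] it has at most ten coordinates;
\item[flow:] it is the circulation space of a digraph, and each of its lists of size three consists of the arcs at a vertex of degree three;
\item[potential:] it is the tension space of a digraph, and each of its lists of size three consists of the arcs of a triangle.
\end{description}
\end{lemma}

\begin{proof}
Start with the single node $L$. As long as some node with more than ten coordinates has a split, we divide it as follows. We call its space $L$ again.

\emph{Dividing a node.} Apply Theorem~\ref{theorem:seymour}(b), and let $L_i$ be a regular space with matroid $M_i$. If $|Z|=3$, then $Z$ is a cocircuit, so after sign changes the projection of $L_i$ to $Z$ is the plane of vectors with sum zero. By (R3), linking $L_1$ and $L_2$ along $Z$ gives a full assembly in all cases. Let $L'$ be the projection of its space to $X\cup Y$. It is regular by Lemma~\ref{lemma:regular}.

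Reducing a solution modulo $2$ gives cycles of $M_1$ and $M_2$ that agree on $Z$. Conversely, two such cycles are the supports of $\{0,\pm1\}$-vectors, which agree on $Z$ after possibly negating one of them. Hence $M(L')=M(L)$, and by (R4) we can change signs on $X\cup Y$ so that $L'=L$. Since $Z$ contains no circuit, the value $w$ of the new link is a linear function of $x_X$, and also of $x_Y$.

\emph{Moving the old links.} A list whose coordinates lie on one side goes to that side. Otherwise it has size three, and we may assume that two entries lie in $X$ and the third entry $u$ lies in $Y$. On $L$, the entry $u$ is a function of $x_Y$. As the list sums to zero, it is also a function of $x_X$. If $w=0$, then $(x_X,0)$ and $(0,x_Y)$ both lie in $L$, so $u=0$. Thus $u$ is a linear function of $w$, and it is nonzero by fullness.

Every root is the link value of a $\{0,\pm1\}$-solution, by fullness and (R1). So this function takes only the values $0,\pm1$ on roots. The only such nonzero linear functions on $\Lambda_1$ or $\Lambda_3$ are the signed coordinates $\pm w_i$. We replace $u$ by that signed coordinate of $Z$ and attach the list to $L_1$. The assembly remains full, and its solutions have the same projection as before.

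\emph{Termination.} Both new nodes are smaller than the old one. An easy induction shows that a node with $n$ coordinates ends up as at most $\max(1,n-6)$ nodes.

\emph{The final nodes.} A final node that is not small has no split. By Theorem~\ref{theorem:seymour}(a) and (R4), it is the circulation or tension space of an orientation of a simple $3$-connected graph. By fullness, a list of size three is a cocircuit. In a tension space this is a triangle.

In a circulation space it is a minimal cut of three edges. Suppose that both shores have at least two vertices. As the minimum degree is at least three, each shore then spans at least three edges. Let $X$ consist of the edges within one shore and one edge of the cut, and let $Y$ consist of all other edges. Both sets have at least four edges and form connected subgraphs, and they share at most three vertices. This is a split, a contradiction. So one shore is a single vertex.
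\end{proof}

\section{Network subsystems}\label{section:networks}

\subsection{Planar networks for parts with one link}

Call $h\colon\Lambda_3\to\Z$ a \emph{hive} if
\begin{equation}\label{equation:hive}
h(w)+h(w+\rho+\rho')\geq h(w+\rho)+h(w+\rho')
\end{equation}
for all $w\in\Lambda_3$ and all roots $\rho,\rho'$ with inner product one. This is the convex version of the definition in~\cite{KT}. Hives are closed under sums, and under permuting or negating the argument.

\begin{lemma}\label{lemma:hive}
Consider a full assembly with finite normalized costs, and a part whose interface is a single link. Its value function $h$ is finite and nonnegative, with $h(0)=0$. It is convex if the link has size one, and a hive if the link has size three.
\end{lemma}

\begin{proof}
By fullness every link value extends to a solution, one node at a time. So $h$ is finite. Let $x$ and $x'$ be optimal for $w$ and $w+\rho+\rho'$, and decompose $x'-x$ by (R1). The only way to write $\rho+\rho'$ as a sum of conforming roots is the given one, so some summand $g$ has link value $\rho$. Then $x+g$ and $x'-g$ are solutions with link values $w+\rho$ and $w+\rho'$. In every coordinate they lie between $x$ and $x'$ and have the same sum. By convexity their total cost is at most that of $x$ and $x'$, which gives~\eqref{equation:hive}. For size one, use the same argument with $\rho=\rho'=1$.
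\end{proof}

\begin{lemma}\label{lemma:planar}
Let $h\geq0$ be a hive with $h(0)=0$. From the values of $h$ for $|w_1|,|w_2|\leq D$ one can construct in polynomial time a connected plane digraph with $\Oh(D^2)$ arcs and normalized costs that has the following property. It has a vertex $o$ of degree three, with three incoming arcs of cost zero. For all $w\in\Lambda_3\cap[-D,D]^3$, the minimum cost of a circulation with values $w$ on these arcs is $h(w)$.
\end{lemma}

\begin{proof}
Let $N=2D$ and $g(s,t)=h(s-D,\,t-D,\,2D-s-t)$ for $s,t\in\Z$. Define
\begin{align*}
g_1(s,t)&=g(s,t)-g(s-1,t), \qquad g_2(s,t)=g(s,t)-g(s,t-1),\\
m(s,t)&=g_1(s,t)-g_1(s,t-1)=g_2(s,t)-g_2(s-1,t).
\end{align*}
The inequalities~\eqref{equation:hive} give
\begin{equation}\label{equation:rhombus}
m(s,t)\geq0,\qquad g_1(s+1,t-1)\geq g_1(s,t),\qquad g_2(s-1,t+1)\geq g_2(s,t).
\end{equation}
It follows that $g_1$ and $g_2$ are nondecreasing in both arguments. It also follows that
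\[
\delta(s,t)=g_1(s,t)-g_2(s,t)=g(s,t-1)-g(s-1,t)
\]
is nondecreasing in $s$ and nonincreasing in $t$.

\emph{Construction.} Take vertices $v_1,v_2,v_3$, and vertices $I(s,t)$ and $O(s,t)$ for $s,t\in[N]$. Read $O(s,N+1)$ and $O(N+1,t)$ as $v_3$. There are three kinds of arcs.
\begin{itemize}
\item The \emph{crossing arc} $I(s,t)\to O(s,t)$ carries $0$, $1$, or $2$ units, at cost $0$, $0$, or $m(s,t)$.
\item The \emph{row arc} $O(s,t+1)\to I(s,t)$ and the \emph{column arc} $O(s+1,t)\to I(s,t)$ carry $0$ or $1$ units at no cost.
\item The \emph{exit arcs} $O(s,1)\to v_1$ and $O(1,t)\to v_2$ carry $0$ or $1$ units. One unit costs $g_1(s,0)$ and $g_2(0,t)$, respectively.
\end{itemize}
This is a grid with subdivided crossings. Its rows are paths from $v_3$ to $v_1$, and its columns are paths from $v_3$ to $v_2$. It is planar with $v_1,v_2,v_3$ on the outer face.

Let $0\leq i,j\leq N$. Sending one unit along each of the first $i$ rows and the first $j$ columns costs
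\[
\sum_{s\leq i}g_1(s,0)+\sum_{t\leq j}g_2(0,t)+\sum_{s\leq i,\ t\leq j}m(s,t)=g(i,j)-g(0,0).
\]
We claim that this is the cheapest way to send $i$ units from $v_3$ to $v_1$ and $j$ units from $v_3$ to $v_2$.

\emph{Optimality.} It suffices to give potentials $\pi$ such that the \emph{rise} $\pi_v-\pi_u$ of each arc $(u,v)$ is a subgradient of its cost at its flow value. Let
\[
X(s,t)=g_1(i,j)-g_1(s,t),\qquad Y(s,t)=g_2(i,j)-g_2(s,t).
\]
Set $\pi(v_1)=g_1(i,j)$, $\pi(v_2)=g_2(i,j)$, $\pi(v_3)=0$, and
\[
\pi(I(s,t))=\min\bigl(X(s,t),Y(s,t)\bigr)^+,\qquad
\pi(O(s,t))=\min\bigl(X(s,t-1),Y(s-1,t)\bigr)^+ .
\]
We first show that
\begin{equation}\label{equation:key}
X(s,t)\leq Y(s-1,t+1)^+\qquad\text{for all $s>i$ and all $t$.}
\end{equation}
If $t\geq j$, then $X(s,t)\leq0$. If $t<j$, then $g_1(s,t)-g_2(s-1,t+1)=\delta(s,t+1)\geq\delta(i,j)$, which says that $X(s,t)\leq Y(s-1,t+1)$.

For a crossing arc, the two terms in the minimum for $O(s,t)$ exceed those for $I(s,t)$ by exactly $m(s,t)$. So the rise lies in $[0,m(s,t)]$, as needed for flow one. If $s\leq i$ and $t\leq j$, then $X(s,t),Y(s,t)\geq0$ and the rise is $m(s,t)$, as needed for flow two. If $s>i$ and $t>j$, then $X(s,t-1)\leq0$ and the rise is zero, as needed for flow zero.

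A row arc into $I(s,t)$ needs nonnegative rise if $s\leq i$, and nonpositive rise if $s>i$. For $t<N$ its tail has potential $\min(X(s,t),Y(s-1,t+1))^+$, and $Y(s-1,t+1)\leq Y(s,t)$ by~\eqref{equation:rhombus}. So the rise is nonnegative. If $s>i$, then both ends have potential $X(s,t)^+$ by~\eqref{equation:key}. For $t=N$ the tail has potential zero, and so does the head if $s>i$, since then $X(s,N)\leq0$.

For the exit arc of row $s\leq i$ we have $X(s,0)\geq0$. So $\pi(O(s,1))\leq X(s,0)$, and the rise is at least $g_1(s,0)$. For $s>i$, inequality~\eqref{equation:key} gives $\pi(O(s,1))\geq X(s,0)$, and the rise is at most $g_1(s,0)$. The arcs of the columns are symmetric. This proves the claim.

\emph{Closing the network.} Add arcs $v_1\to v_3$ and $v_2\to v_3$ whose flow is fixed to $D$, and give one of them the constant cost $g(0,0)$. Add $o$ in the outer face, with arcs $v_1\to o$, $v_2\to o$, and $v_3\to o$. A circulation with values $w$ on these arcs sends $w_1+D$ units through the grid to $v_1$ and $w_2+D$ units to $v_2$. Its minimum cost is therefore $h(w)$ if $|w_1|,|w_2|\leq D$, and infinite otherwise. Since $h\geq0=h(0)$, some circulation with $w=0$ has minimum cost overall. Normalizing at it completes the construction.
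\end{proof}

The circulations of a connected plane digraph are the tensions of its dual, in which the arcs at $o$ form a triangle. So this network is both a flow node and a potential node.

\subsection{Shrinking networks}

Consider a digraph with normalized costs and a set $Q$ of \emph{terminal} vertices. For $\rho\in\Z^Q$, let $F(\rho)$ be the minimum cost of the tension of an integer potential $\pi$ with $\pi_Q=\rho$. Truncating all potentials to an interval moves every difference towards zero. So for $\rho\in[0,R]^Q$ the minimum is attained with all potentials in $[0,R]$.

Let $\theta\geq0$ be an integer. An arc is \emph{soft} with length $\theta$ if its cost is $t\mapsto(t-\theta)^+$. It is \emph{hard} with length $\theta$ if its cost is zero for $t\leq\theta$ and infinite otherwise.

\begin{lemma}\label{lemma:potentials}
Given such a digraph and positive integers $R$ and $C$, one can compute a digraph with the same terminals and $\poly(|Q|,R,C)$ arcs, all soft or hard, whose function $F'$ satisfies $\min(F',C)=\min(F,C)$ on $[0,R]^Q$. The time is polynomial in the input length, $R$, and $C$.
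\end{lemma}

\begin{proof}
Clip all costs at $C$. On $[-R,R]$, each cost is then a sum of at most $2C$ functions of the forms $(t-\theta)^+$ and $(-t-\theta)^+$ with $0\leq\theta<R$. So we may assume that all arcs are soft.

\emph{The layered graph.} Create a node $(v,i)$ for each vertex $v$ and each $i\in[R]$. Add arcs $(v,i+1)\to(v,i)$ of infinite capacity. For each soft arc $(u,v)$ of length $\theta$, add unit arcs $(v,i+\theta)\to(u,i)$ for $1\leq i\leq R-\theta$. The node sets that no infinite arc leaves are exactly the sets $\{(v,i)\mid i\leq\pi_v\}$ for potentials $\pi$ in $[0,R]$. Such a set is left by exactly $(\pi_v-\pi_u-\theta)^+$ of the unit arcs of $(u,v)$. Hence $F(\rho)$ is the capacity of a minimum cut from $\{(q,i)\mid q\in Q,\ i\leq\rho_q\}$ to $\{(q,i)\mid q\in Q,\ i>\rho_q\}$.

Subdivide each unit arc by a new vertex. Replace each node $(v,i)$ by $C$ twins with the same neighbors. A minimum vertex cut of size less than $C$ between the twins of these two terminal sets misses some twin of every node. By minimality it then contains no twin at all. Apply Theorem~\ref{theorem:cutcover} to the $|Q|RC$ twins of terminal nodes, and let $Z$ be the result.

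\emph{Hardening arcs.} Keep a soft arc if one of its subdivision vertices is in $Z$, and make every other arc hard with the same length. This cannot decrease $F$. If $F(\rho)<C$, then $Z$ contains a minimum cut for $\rho$. The nodes that remain reachable from the source side after deleting this cut define an optimal potential, which pays only on arcs that we kept. So $\min(F,C)$ is unchanged.

\emph{Removing vertices.} Let $V'$ consist of $Q$ and the ends of the at most $|Z|$ remaining soft arcs. Let $\operatorname{dist}(u,v)$ be the length of a shortest path of hard arcs. Delete all hard arcs and all vertices outside $V'$. For $u,v\in V'$ at finite distance, add a hard arc $(u,v)$ of length $\operatorname{dist}(u,v)$. The new hard constraints follow from the old ones. Conversely, a potential on $V'$ that satisfies them extends to one that satisfies the old constraints, by
\[
\pi_v=\min\Bigl(\max_{u\in V'}\pi_u,\ \min_{u\in V'}\bigl(\pi_u+\operatorname{dist}(u,v)\bigr)\Bigr).\qedhere
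\]
\end{proof}

\begin{lemma}\label{lemma:network}
Consider the circulation or tension space of a digraph $G$ with normalized costs, and a set $B$ of $s\geq1$ arcs. One can compute a space of the same kind, on a digraph $G'$ with $\poly(s,D,K)$ arcs and normalized costs, whose value function capped at $K$ is the same on $[-D,D]^B$. The subgraph formed by $B$ is unchanged. For circulations, a vertex of $G$ that meets only arcs of $B$ also does so in $G'$. The time is polynomial in the input length, $D$, and $K$.
\end{lemma}

\begin{proof}
The arcs of $B$ keep their costs, and we replace only $G-B$.

\emph{Tensions.} Let $Q$ be the set of ends of $B$, let $R=sD$, and let $F$ be the function of $G-B$. An elementary $\{0,\pm1\}$-tension comes from a $0/1$-potential. By Lemma~\ref{lemma:proximity}, the value of $\sigma\in[-D,D]^B$ is therefore its cost on $B$ plus the minimum of $F(\rho)$ over all $\rho\in[0,R]^Q$ that induce $\sigma$. Apply Lemma~\ref{lemma:potentials} with $C=K$. The same formula holds for the new digraph, with $F'$ in place of $F$.

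\emph{Circulations.} Let $Q$ consist of the ends of $B$ that also meet an arc outside $B$. An assignment $\sigma\in[-D,D]^B$ is infeasible unless it conserves flow at the other ends of $B$. Otherwise it requires a flow in $G-B$ with net inflows $\eta\in\Z^Q$, where $\sum_q\eta_q=0$ and $\|\eta\|_1\leq2sD$.

Between every ordered pair of terminals add an \emph{extra arc} that carries any nonnegative flow at cost $K$ per unit. This does not affect values below $K$. Let $\gamma(\eta)$ be the minimum cost of the required flow. Let $F$ be the function of $G-B$, without the extra arcs, for the conjugate costs $\varphi^*_e(\theta)=\max_t(\theta t-\varphi_e(t))$. These costs are normalized too. In the dual linear program, the extra arcs force terminal potentials to differ by at most $K$. After translating the potentials, duality gives
\begin{equation}\label{equation:dual}
\gamma(\eta)=\max\{\eta^T\rho-F(\rho)\mid\rho\in\{0,\ldots,K\}^Q\}.
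\end{equation}

Apply Lemma~\ref{lemma:potentials} with $R=K$ and $C=2sDK+1$. A term of~\eqref{equation:dual} with $F(\rho)\geq C$ is negative, whereas $\rho=0$ gives zero. So we may replace $F$ by $F'$ in~\eqref{equation:dual}. A soft arc of length $\theta$ is conjugate to an arc with flow in $[0,1]$ and cost $\theta$ per unit. A hard arc is conjugate to an arc with flow in $[0,\infty)$ and cost $\theta$ per unit. Let $G'$ consist of these arcs, the extra arcs, and $B$. By duality, it has the same function $\gamma$ on all the vectors $\eta$ above.
\end{proof}

\section{Totally unimodular subsystems}\label{section:reduction}

\subsection{Subsystem reductions}

\begin{theorem}\label{theorem:sparsifier}
Given a regular space with normalized costs, $r$ boundary coordinates, and positive integers $D$ and $K$, one can compute an interchangeable regular space with $\poly(r,D,K)$ coordinates. The time is polynomial in the input length, $D$, and $K$.
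\end{theorem}

\begin{proof}
We may assume that $r\geq1$. Clip the costs at $K$ and apply Lemma~\ref{lemma:decomposition}, giving cost zero to the new coordinates. Let $T_0$ be the smallest subtree that contains all boundary coordinates. The components outside $T_0$ are called \emph{pendants}. The interface of a pendant is a single link.

At most $2r$ nodes of $T_0$ contain a boundary coordinate or have degree at least three in $T_0$. The other nodes of $T_0$ form at most $2r$ paths. A \emph{block} is a node of such a path together with its pendants. Every replacement below is justified by Observation~\ref{observation:replace}.

\emph{Locating the costs on a path.} The blocks of one path form a part whose interface consists of two links. So there are at most $(2D+1)^4$ interface vectors with entries in $[-D,D]$. For each one of value less than $K$, compute an optimal solution of the part, and \emph{mark} the coordinates on which it has positive cost. At most $K(2D+1)^4$ coordinates are marked.

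For each unmarked coordinate $e$ of the part, replace $\varphi_e(t)$ by $K$ times the distance from $t$ to the interval on which $\varphi_e$ vanishes. As slopes are at most $K$ in absolute value, no cost decreases. The computed solutions keep their costs. So the capped value function of the part is preserved on $[-D,D]$.

\emph{Shortening a path.} Consider a maximal run of consecutive blocks without marked coordinates. Each nonempty prefix of the run is a part with two links, and its capped value function takes only the values $0$ and $K$. The \emph{profile} of the prefix consists of the size of its last link and the set of interface vectors in $[-D,D]$ that have value zero. Profiles can be computed by linear programming.

The solutions of cost zero are the integer points of a regular space within a box that contains the origin. The interface is determined by at most four signed coordinates. By (R2) and (R3), its vectors of value zero are thus described by at most $80$ inequalities $a^Tw\leq\gamma_a$ with $0\neq a\in\{0,\pm1\}^4$ and integer or infinite $\gamma_a\geq0$. On $[-D,D]^4$ only $\min(\gamma_a,4D)$ matters. So there are at most $3(4D+1)^{80}$ profiles.

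As long as two prefixes have the same profile, replace the longer one by the shorter one. This deletes the blocks in between and links their two neighbors. When this stops on all runs of all paths, $T_0$ has $\poly(r,D,K)$ nodes. The assembly is still full, its costs are finite, and its nodes have the types of Lemma~\ref{lemma:decomposition}.

\emph{Removing the pendants.} Compute the value function of each pendant for link entries in $[-2D,2D]$. Delete the pendants whose link has size zero. A pendant whose link has size one has a convex value function, by Lemma~\ref{lemma:hive}. Add this function, restricted to $[-D,D]$, to the cost of the linked coordinate, and delete the pendant.

Group the other pendants of each node by the triple of coordinates that they are linked to. By fullness, two lists on the same triple agree up to order and a common sign. So the total value of a group is a hive. Replace the group by one copy of the network of Lemma~\ref{lemma:planar}.

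If the node is small, or if the triple is also used by a link of $T_0$, we keep this network as a separate node. This happens $\Oh(r)$ times per node of $T_0$. All other networks are merged into their node:
\begin{itemize}
\item In a flow node, the triple consists of the arcs at a vertex $v$. Delete $v$ and $o$, and join the three pairs of loose arcs.
\item In a potential node, the triple is a triangle. Identify it with the triangle in the planar dual of the network.
\end{itemize}
If the common sign does not match, we first reverse all arcs of the network, which does not change its space. Merging leaves the solutions and their costs unchanged. The remaining links still use vertices of degree three, or triangles.

\emph{Shrinking the nodes.} The interface of a flow or potential node of $T_0$ now involves only $\Oh(r)$ arcs. Apply Lemma~\ref{lemma:network} to the node, with these arcs as $B$. The triangles and the vertices of degree three that are used by links survive, so we still have an assembly. It has $\poly(r,D,K)$ nodes, each with $\poly(r,D,K)$ coordinates. By Lemma~\ref{lemma:regular} it defines the required regular space.

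\emph{Running time.} There are polynomially many steps. Each one solves a linear program over a regular space or invokes one of Lemmas~\ref{lemma:decomposition}, \ref{lemma:planar}, and~\ref{lemma:network}.
\end{proof}

We now translate this to ILPs. For an ILP with objective $c$ and boundary $B$, write
\[
f(\sigma)=\min\{c^Tx\mid Ax\leq b,\ x_B=\sigma,\ x\in\Z^n\}.
\]

\begin{theorem}\label{theorem:replacement}
There is an algorithm with the following properties. Its input is an integer $k\geq0$ and an ILP with a TU matrix, integer data, a finite optimum $z^*$, and $r$ boundary variables of domain size $d$. Its running time is polynomial in the input length, $d$, and $k$. Its output is a vector $\sigma^*\in\Z^r$ and an ILP with a TU matrix and $r$ boundary variables, whose function $f'$ satisfies
\[
f'(\sigma-\sigma^*)=f(\sigma)-z^*\qquad\text{whenever one of the two sides is at most $k$.}
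\]
The new ILP has $\poly(r,d,k)$ variables and constraints. All its variables are bounded, and all its numbers are integers of absolute value $\poly(r,d,k)$. If $c=0$ and $k=0$, then the two ILPs are equivalent up to the translation by $\sigma^*$.
\end{theorem}

\begin{proof}
The space $\{(x,Ax)\mid x\in\R^n\}$ is regular. Give the coordinate $x_j$ the cost $t\mapsto c_jt$. Give the coordinate of row $i$ cost zero up to $b_i$ and infinite cost beyond. Normalize at an optimal solution $x^*$, and let $\sigma^*=x^*_B$. The value function is now $\tau\mapsto f(\sigma^*+\tau)-z^*$. Apply Theorem~\ref{theorem:sparsifier} with $D=\max(1,rd)$ and $K=k+1$.

In the result, restrict the boundary coordinates to their translated domains. Restrict every coordinate $e$ to those values in $[-D,D]$ at which $\varphi_e\leq k$. By Lemma~\ref{lemma:proximity}, this preserves all values up to $k$ within the domains. Write the space as the kernel of a TU matrix. Express each coordinate as a signed sum of at most $2D$ new $0/1$-variables, one per unit step away from zero, whose objective coefficients are the cost increments. These are nonnegative and grow with the distance from zero, so the cheapest way to represent $x_e$ costs $\varphi_e(x_e)$. We have only added unit rows, unit columns, and negated copies of rows and columns, so the matrix is TU. For $k=0$ the new objective is zero, which gives the last claim.
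\end{proof}

Because it handles objectives, the theorem also lets us admit a few boundary variables with large domains.

\begin{corollary}\label{corollary:largedomain}
Let $Ax\leq b$ be a TU system with $r$ boundary variables of domain size $d$ and $\ell$ further boundary variables of arbitrary domain. One can compute an equivalent system with $3^\ell\cdot\poly(r,d,\ell)$ variables and constraints, in time polynomial in this bound and the input length.
\end{corollary}

\begin{proof}
Let $B$ and $W$ be the two sets of boundary variables, and assume that the system is feasible. For $a\in\{0,\pm1\}^W$ let $\mu_a(\sigma)$ be the maximum of $a^Tx_W$ over solutions with $x_B=\sigma$. By (R3), a pair $(\sigma,\tau)$ is feasible if and only if $\sigma$ is feasible and $a^T\tau\leq\mu_a(\sigma)$ for all $a$. The feasibility of $\sigma$ is expressed by one system from Theorem~\ref{theorem:replacement} with $c=0$.

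Since $x_B$ is bounded, $\mu_a$ is either infinite for all feasible $\sigma$, and can be ignored, or it has a finite maximum $\mu^*_a$. In the latter case take a solution $x^*$ that attains $\mu^*_a$, and a solution $x$ with $x_B=\sigma$. Decompose $(x-x^*,A(x-x^*))$ by (R1), and add to $x^*$ only the at most $rd$ summands that are nonzero on $B$. The result is a solution, which shows that $\mu_a(\sigma)\geq\mu^*_a-\ell rd$.

Apply Theorem~\ref{theorem:replacement} with objective $-a^Tx_W$, boundary $B$, and $k=\ell rd$. For every feasible $\sigma$, the resulting system has minimum objective value $\mu^*_a-\mu_a(\sigma)$. Add this system on new variables $x'$, tied to $x_B$. Add also the constraint $a^Tx_W+c'^Tx'\leq\mu^*_a$, where $c'$ is its objective.
\end{proof}

\subsection{A kernel for nearly TU programs}

\begin{theorem}\label{theorem:kernel}
\textsc{Nearly TU Integer Programming} has a polynomial kernel.
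\end{theorem}

\begin{proof}
If the parameter exceeds the input length, we return the input. If $p=0$, we solve the instance by linear programming.

\emph{Isolating the TU subsystem.} For each row $i$ in which $A$ and $U$ differ, introduce a variable $s_i$ and replace the row by
\[
U_ix+s_i\leq b_i \qquad\text{and}\qquad s_i=(A-U)_i\,x .
\]
Let $B$ consist of the variables $s_i$ and the variables whose columns differ. Then $r=|B|\leq2p$. Add the bounds on $B$ that are given or implied by the equations, so that $B$ has domain size $d'=pd$. The inequalities form a TU system $S$, since we only added unit rows and columns to $U$. The equations have the form $Hx_B=0$, where $x$ now includes the $s_i$. Neither the ILP nor its relaxation has changed.

\emph{Tilting the objective.} The gap $k$ refers to the whole relaxation, and we must convert it into a gap for $S$ alone. Compute optimal dual multipliers $\mu$ for the equations, and let $\lambda=H^T\mu$. Then $z_{LP}$ is the minimum of $c^Tx-\lambda^Tx_B$ over $S$, and $\lambda^Tx_B=0$ whenever the equations hold.

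Let $\lambda'=\lfloor\lambda\rfloor$ and $\tilde c^{\,T}x=c^Tx-\lambda'^Tx_B$. Let $z^*$ be the minimum of $\tilde c$ over $S$. The function $(\lambda-\lambda')^Tx_B$ varies by at most $rd'$ on $S$. So $z^*$ is finite, and every solution of the whole ILP with $c^Tx\leq\beta$ satisfies
\[
\tilde c^{\,T}x-z^*\leq(c^Tx-\lambda^Tx_B-z_{LP})+rd'\leq k+rd'=:k'.
\]

\emph{Replacing the subsystem.} Apply Theorem~\ref{theorem:replacement} to $S$ with objective $\tilde c$ and bound $k'$. Let $A'x'\leq b'$ be the new system, with objective $c'$ and translation $\sigma^*$. The input is a yes-instance if and only if there is an integer $x'$ with
\[
A'x'\leq b',\qquad H(\sigma^*+x'_B)=0,\qquad c'^Tx'\leq k',\qquad c'^Tx'+z^*+\lambda'^T(\sigma^*+x'_B)\leq\beta .
\]
The entries of $H\sigma^*$ are at most $d'$ in absolute value, by the choice of the bounds on the $s_i$. So only the last inequality may contain large numbers.

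Frank and Tardos~\cite{FT} show how to compute, from $w\in\mathbb{Q}^N$ and an integer $M$, in polynomial time a vector $\bar w\in\Z^N$ with $\poly(N,\log M)$ bits such that $w^Ty$ and $\bar w^Ty$ have the same sign for all integer $y$ with $\|y\|_1<M$. As $x'$ is polynomially bounded, we can apply this with $y=(x',1)$ to the last inequality. We obtain an ILP feasibility instance with $\poly(p,d,k)$ bits.

This is a polynomial compression to a problem in $\mathsf{NP}$. To get a kernel, reduce it through \textsc{3-SAT} to a $0/1$-program with entries in $\{0,\pm1\}$, and take $U=0$, $c=0$, and $\beta=0$.
\end{proof}

\subsection{Limitations for replacing TU subsystems}\label{section:limitations}

The bound in Theorem~\ref{theorem:replacement} cannot be polynomial in $r+\log d$, unless \containment. This follows from the reduction of Jansen and Kratsch~\cite[Theorem~7]{JK} from \textsc{Hitting Set} with $n$ elements and a family $\mathcal{F}$ of at most $2^n$ sets. Their matrix is TU except for $n$ entries of value $-|\mathcal{F}|$. Substituting a new boundary variable for each product $|\mathcal{F}|\cdot x_u$ gives a TU subsystem with $r=\Oh(n)$ and $\log d=\Oh(n)$. The remaining constraints take $\poly(n)$ bits.

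We now show that the dependence on $k$ and the assumption of total unimodularity are necessary in the same sense.

\begin{theorem}\label{theorem:lowerbound}
Consider ILPs that consist of a TU system on $0/1$-variables with $r$ boundary variables, further constraints of total size $\poly(r)$ on the boundary variables, and one of the following:
\begin{enumerate}[(a)]
\item one parity constraint on the non-boundary variables;
\item an objective with $0/1$-coefficients, and a threshold at most $2^r$ above the LP optimum.
\end{enumerate}
In neither case is there a compression to size polynomial in $r$, unless \containment.
\end{theorem}

\begin{proof}
We give a cross-composition from \textsc{Independent Set}. By~\cite{BJK}, it suffices to express the OR of $t$ instances with the same vertex set $[n]$ and the same target $\kappa\leq n$, in polynomial time, as one instance with $r=\poly(n)$. We may assume that the graphs $G_1,\ldots,G_t$ are distinct, so that $t\leq2^{\binom n2}$.

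\emph{Construction.} The boundary variables are $x_v$ for $v\in[n]$, and $y_e$ and $\bar y_e$ for each pair $e$ of vertices. We require $y_e+\bar y_e=1$. As in~\cite[Theorem~5]{JK}, the constraints $\sum_vx_v\geq\kappa$ and $x_u+x_v+y_{\{u,v\}}\leq2$ say that $x$ is an independent set of size at least $\kappa$ in the graph described by $y$.

The TU system has further variables $z_1,\ldots,z_t$. Besides the $0/1$-bounds, its constraints are
\[
z_j\geq y_e\quad\text{for }e\notin E(G_j),\qquad z_j\geq\bar y_e\quad\text{for }e\in E(G_j).
\]
Each of these rows has one entry $1$ and one entry $-1$, so the matrix is TU. For (a), require $\sum_jz_j\equiv t-1\pmod2$. For (b), minimize $\sum_jz_j$ with threshold $t-1$. The LP optimum is nonnegative, so the gap is at most $t\leq2^r$.

\emph{Correctness.} We can set $z_j=0$ exactly when $y$ describes $G_j$. So at most one $z_j$ is zero, and either requirement can be met if and only if $y$ describes one of the input graphs. Hence there is a solution if and only if some $G_j$ has an independent set of size $\kappa$.
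\end{proof}

In case (a), the parity constraint can be removed by substituting $z_1=t-1+2s-\sum_{j>1}z_j$ for a new integer variable $s$. This change of variables has determinant $2$. So all maximal minors of the resulting subsystem, including its boundary columns, lie in $\{0,\pm2\}$. These subsystems encode arbitrary families of $n$-vertex graphs. Equivalent replacements for them therefore need $2^{\Omega(r)}$ bits, with no complexity assumption.

\section{Discussion and future work}\label{section:discussion}

TU subsystems can be reduced to size polynomial in their boundary, the domain size of the boundary variables, and the range of objective values that matters. Any $\ell$ boundary columns that break total unimodularity can be handled by enumerating their values. For feasibility this gives a disjunction of $d^\ell$ systems of size $\poly(r,d)$. The case $\ell=r$ is the setting of~\cite[Lemma~2]{JK}, and the case $\ell=0$ is Theorem~\ref{theorem:replacement}.

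We have not tried to optimize the degree of the polynomial, and it is large. It comes mostly from counting profiles, and a proof that avoids Seymour's theorem might give a practical bound. Theorem~\ref{theorem:kernel} also requires the matrix $U$ as part of the input. A polynomial-time algorithm that finds a TU matrix at distance $\poly(p)$ would remove this requirement for ILPs in which all variables have domain size $d$.

Two further questions remain. The lower bound for large gaps uses a potential problem, and we do not know whether flow problems with arbitrary costs have compressions of size $\poly(r,d)$. The lower bound for minors in $\{0,\pm2\}$ bounds only the maximal minors. It is open whether our results extend to systems in which \emph{all} square subdeterminants are bounded by a constant. A positive answer with a polynomial-time algorithm would, already for an empty boundary, decide the feasibility of such systems in polynomial time.

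\end{document}
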